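\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hd}{H^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tow}{\rightharpoonup}

\title{A short proof of the continuum limits of two models of self-organized criticality}
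\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ba\v{n}as, Gess and Neu\ss{} proved that the weakly driven Zhang model in one
dimension converges to a singular-degenerate stochastic PDE driven by space-time
white noise. We give a short proof of this theorem, including existence and
uniqueness of the limit. It rests on one scalar inequality for each sine
coefficient and uses no stochastic calculus. Two moments of the forcing suffice
instead of six, and the convergence holds in the norm of $\cC([0,T];\Hd)$. For the
deterministic Bak--Tang--Wiesenfeld model, we replace their compactness proof by
a direct error estimate.
\end{abstract}

\section{Introduction}

Sandpile models were proposed by Bak, Tang and Wiesenfeld (BTW) \cite{BTW} as
examples of self-organized criticality. Energy is added slowly to a lattice, and
a site whose energy exceeds a threshold topples onto its neighbors. The amount
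released is fixed in the BTW model, and proportional to the energy of the site in
the model of Zhang \cite{Zhang}. Physicists soon described both models by
diffusion equations with a discontinuous nonlinearity, see for example
\cite{BJ,DG}. A rigorous derivation of such equations from the lattice dynamics
was given by Ba\v{n}as, Gess and Neu\ss{} \cite{BGN}. The purpose of this note is
to prove their results by simpler means.

With the threshold set to one, the BTW and Zhang toppling rules are encoded by
\begin{equation}\label{eq:phi}
  \tilde\phi_1(r)=\operatorname{sgn}(r)\Ind{\{|r|>1\}}
  \qquad\text{and}\qquad
  \tilde\phi_2(r)=r\Ind{\{|r|>1\}},
\end{equation}
respectively. Filling in the jumps at $\pm1$ gives maximal monotone graphs
$\phi_1$ and $\phi_2$. On a grid in $[0,T]\times[0,1]$ with time step $\tau$ and
mesh size $h$, the weakly driven Zhang model reads
\begin{equation}\label{eq:model}
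  X^{n+1}=X^n+\tau\Delta_h\tilde\phi_2(X^n)+\mu\tau+\sqrt{\tau/h}\;\xi^n .
\end{equation}
Here $\Delta_h$ is the discrete Dirichlet Laplacian, $\mu\ge0$, and the entries
of the vectors $\xi^n$ are independent copies of a centered random variable of
variance one. Grid functions are interpolated piecewise constantly in space and
piecewise affinely in time.

\begin{thm}[See Theorem \ref{thm:Zhang} below]\label{thm:intro1}
  Let $h\to0$ and $\tau/h^2\to0$, and let the initial states converge to $x_0$ in
  $L^2$. Then the solution of \eqref{eq:model} converges in distribution to the
  unique weak solution of
  \begin{equation}\label{eq:SPDE}
    \dd X\in\Delta\phi_2(X)\,\dd t+\mu\,\dd t+\dd W,\qquad X(0)=x_0,
  \end{equation}
  on $(0,1)$ with zero Dirichlet conditions, where $W$ is a cylindrical Wiener
  process in $L^2$. The convergence holds for the weak topology of
  $L^2([0,T];L^2)$ and for the norm topology of $\cC([0,T];\Hd)$.
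\end{thm}

This contains the main theorem of \cite[Section 2]{BGN}. That theorem assumes a
finite sixth moment, and gives convergence for the weak topology of
$L^2([0,T];L^2)$ and the weak* topology of $L^\infty([0,T];\Hd)$. The second
result of that paper, \cite[Section 3]{BGN}, is the weak* convergence of the BTW
model without forcing. It follows from the next estimate.

\begin{thm}[See Theorem \ref{thm:BTW} below]\label{thm:intro2}
  Let $u^h$ be the unforced BTW model started from $u_0^h$, and let $u$ be the
  EVI solution of $\partial_tu\in\Delta\phi_1(u)$, $u(0)=u_0\in L^2$. Then
  \[
    \sup_{t\le T}\norm{u(t)-u^h(t)}_{\Hd}^2\le\norm{u_0-u_0^h}_{\Hd}^2
    +\frac{h^2}{6}\norm{u_0^h}_{L^2}^2+16\,T\frac{\tau}{h^2}.
  \]
\end{thm}

The difficulty in Theorem \ref{thm:intro1} is to pass to the limit in the
discontinuous term $Y=\tilde\phi_2(X)$ with only weak convergence at hand. By
monotonicity, this comes down to an upper bound on the integral of the product
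$XY$. In \cite{BGN} the bound is found by matching a discrete $\Hd$ energy
balance with It\^o's formula for the limit. This requires the limit to be built
first as an adapted process, and the discrete norms to be compared with the
continuous ones.

We expand the product in the sine basis instead. This basis diagonalizes
$\Delta$ and all the $\Delta_h$ at once, so no discrete norms are needed. Up to an
error of order $\tau/h^2$, the $k$-th mode contributes at most $T/(\pi k)^2$,
which disposes of the high modes. On each low mode, the difference between the
scheme and its weak limit is almost free of noise, and the ordinary chain rule
shows that it contributes with the right sign. Adaptedness plays no role in this
step. It therefore suffices to couple the noise terms, and no tightness argument
for the solutions is needed. The probabilistic tools are Doob's inequality,
Donsker's theorem in $\R^K$, and Skorokhod's representation on a Polish space.

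Sections \ref{sec:lit} and \ref{sec:not} review earlier work and fix the
notation. The Zhang model is treated in Section \ref{sec:Zhang} and the BTW model
in Section \ref{sec:BTW}. The appendix contains the uniqueness argument.

\subsection{Mathematical literature}\label{sec:lit}

The models, the scaling regime, the notions of solution and the two limit
theorems are taken from \cite{BGN}. We know of no other proof of these theorems.
For the Zhang model, the proof in \cite{BGN} uses Jakubowski's representation
theorem in nonmetric spaces, Erickson's invariance principle for the Brownian
sheet, It\^o's formula in a Gelfand triple, and Kurtz's version of the
Yamada--Watanabe theorem. None of these results, and no lemma of \cite{BGN}, is
used here. We do keep two ideas from that paper: the limit is identified by
monotonicity, and the condition $\tau/h^2\to0$ absorbs the error of the explicit
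time step. In particular, \eqref{eq:mode} below is a one-mode version of its
energy estimate.

The monotonicity method is due to Minty \cite{Minty}, and in the stochastic
setting to Pardoux \cite{Pardoux} and Krylov and Rozovskii \cite{KR}. It was
applied to explicit and implicit schemes by Gy\"ongy and Millet \cite{GM}, and to
finite elements for stochastic porous media equations by Ba\v{n}as, Gess and
Vieth \cite{BGV}. These two papers treat single-valued operators and schemes
driven by the limiting Wiener process. Constructing strong solutions from Euler
schemes and pathwise uniqueness is in the spirit of \cite{GK}.

Working with the time integral of $Y$ is a classical device for the porous medium
equation \cite[Chapter 5]{Vazquez} and the Stefan problem \cite{Duvaut}. In
sandpile theory this integral is called the odometer \cite{LP}. Error estimates
obtained by inserting a discrete solution into a variational inequality were
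developed by Nochetto, Savar\'e and Verdi \cite{NSV}, and Section \ref{sec:BTW}
follows their idea.

\subsection{Notation}\label{sec:not}

Let $L^2=L^2(0,1)$, $e_k(x)=\sqrt2\sin(k\pi x)$ and $\lambda_k=(k\pi)^2$ for
$k\ge1$. The sine coefficients of a function $v$ are written
$v_k=(v,e_k)_{L^2}$. Thus $\norm{v}_{L^2}^2=\sum_kv_k^2$ and
$\norm{v}_{\Hd}^2=\sum_k\lambda_k^{-1}v_k^2$. A cylindrical Wiener process is a
series $W=\sum_kW_ke_k$ with independent standard Brownian motions $W_k$. For
$v\in L^2$ we set $W(t)[v]=\sum_kv_kW_k(t)$.

Let $h=1/Z$ and $\tau=T/N$ with integers $Z\ge2$ and $N\ge1$, and let
$t_n=n\tau$. For a function $v$ of time we set $\bar v(t)=v(t_n)$ on
$[t_n,t_{n+1})$. Grid functions with zero boundary values are identified with
elements of
\[
  S_h=\operatorname{span}\{\Ind{I_j}:1\le j\le Z-1\}\subset L^2,
  \qquad I_j=[jh-h/2,\,jh+h/2).
\]
The orthogonal projections $\Pi_h$ onto $S_h$ converge strongly to the identity
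as $h\to0$. We extend functions on $(0,1)$ to odd $2$-periodic functions on $\R$
and define
\[
  \Delta_hv=h^{-2}\big(v(\cdot+h)-2v+v(\cdot-h)\big),\qquad v\in L^2 .
\]
This operator preserves $S_h$ and acts there as the discrete Dirichlet Laplacian.
With $s_k=s_k(h)=\sin(k\pi h/2)/(k\pi h/2)$, the addition formulas give, for all
$k\ge1$,
\begin{equation}\label{eq:sine}
  (\Delta_hv)_k=-\lambda_ks_k^2\,v_k,\qquad \lambda_ks_k^2\le4h^{-2},\qquad
  (\Ind{I_j})_k=h\,s_k\,e_k(jh).
\end{equation}
Note that $s_k\to1$ as $h\to0$ for fixed $k$.

Given a probability space $\Omega$, let $\cH=L^2(\Omega\times[0,T];L^2)$ and
\[
  \ip{f}{g}_t=\E\int_0^t(f(s),g(s))_{L^2}\,\dd s,\qquad \norm{f}_t^2=\ip{f}{f}_t .
\]
We use the same symbols for real-valued processes, so that
$\ip{f}{g}_t=\sum_k\ip{f_k}{g_k}_t$. Constants $C$ do not depend on $h$, $k$ or
$t$.

\section{Scaling limit of the weakly driven Zhang model}\label{sec:Zhang}

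In this section $\phi=\phi_2$ and $\tilde\phi=\tilde\phi_2$. We fix $x_0\in L^2$
and $\mu\ge0$, and set $a(t)=x_0+\mu t$.

\begin{Def}\label{def:sol}
  Let $W$ be a cylindrical Wiener process. We call $(X,Y)\in\cH^2$ a
  \emph{solution pair} for $W$ if $Y\in\phi(X)$ for almost all $(\omega,t,x)$ and
  \begin{equation}\label{eq:sol}
    X_k(t)=a_k(t)+W_k(t)-\lambda_k\int_0^tY_k(s)\,\dd s
  \end{equation}
  for all $k$ and almost all $(\omega,t)$. We call $(X,W)$ a \emph{weak solution}
  of \eqref{eq:SPDE} if, in addition, $X\in L^2(\Omega;L^\infty([0,T];\Hd))$ and
  $X,Y$ are progressively measurable for a normal filtration with respect to
  which $W$ is a Wiener process.
\end{Def}

This is the notion of weak solution used in \cite{BGN}, with the identity
$X=a+W+\int_0^\cdot\Delta Y\,\dd s$ written in coordinates.

\begin{Ass}\label{ass}
  The pair $(h,\tau)$ runs through a sequence with
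  \begin{equation}\tag{CFL}
    h\to0\qquad\text{and}\qquad\eps:=\tau/h^2\to0 .
  \end{equation}
  The initial states $x_0^h\in S_h$ converge to $x_0$ in $L^2$. For each $h$, the
  array $\xi_h=(\xi_h^{n,j})_{0\le n<N,\,1\le j<Z}$ has independent, identically
  distributed entries with mean zero and variance one. The family
  $(|\xi_h^{0,1}|^2)_h$ is uniformly integrable.
\end{Ass}

The last condition holds if the law of the entries does not depend on $h$, and
also if their sixth moments are bounded. Let $X^h$ be the piecewise affine
process with $X^h(0)=x_0^h$ and
\begin{equation}\label{eq:scheme}
  X^h(t_{n+1})=X^h(t_n)+\tau\Delta_h\tilde\phi(X^h(t_n))+\mu\tau\,\Pi_h1
  +\sqrt{\tau/h}\,\sum_j\xi_h^{n,j}\Ind{I_j}.
\end{equation}

\begin{thm}\label{thm:Zhang}
  Let Assumption \ref{ass} hold.
  \begin{enumerate}
  \item[(i)] For every cylindrical Wiener process $W$ with respect to a normal
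    filtration, there is exactly one $X\in\cH$ such that $(X,W)$ is a weak
    solution of \eqref{eq:SPDE}. It has a version in
    $L^2(\Omega;\cC([0,T];\Hd))$. All weak solutions $(X,W)$ have the same law on
    $L^2([0,T];L^2)\times\cC([0,T];\Hd)$.
  \item[(ii)] The processes $X^h$ converge to $X$ in distribution, jointly for
    the weak topology of $L^2([0,T];L^2)$ and the norm topology of
    $\cC([0,T];\Hd)$. In particular, they converge in distribution for the weak*
    topology of $L^\infty([0,T];\Hd)$.
  \end{enumerate}
\end{thm}

\subsection{A priori estimates for the sine coefficients}

We may assume that $\eps\le1/4$. Set
\[
  a^h(t)=x_0^h+\mu t\,\Pi_h1,\qquad V^h=X^h-a^h,\qquad Y^h=\tilde\phi(\bar X^h).
\]
Then $a^h$ and $\bar a^h$ converge to $a$ in $L^2$, uniformly in time. Since
$|\tilde\phi(r)-r|\le1$, there is a deterministic constant $c$ with
\begin{equation}\label{eq:close}
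  \norm{Y^h(t)-\bar V^h(t)}_{L^2}\le c\qquad\text{for all }h,t .
\end{equation}
Let $W^h$ be the piecewise affine process which starts at zero and whose
increments are the last term of \eqref{eq:scheme}. By \eqref{eq:sine}, the scheme
reads
\begin{equation}\label{eq:coeff}
  V_k^h(t)=W_k^h(t)-\lambda_ks_k^2\int_0^tY_k^h(s)\,\dd s ,
\end{equation}
and $W_k^h(t_{n+1})-W_k^h(t_n)=\sqrt\tau\,\eta_k^n$, where
\begin{equation}\label{eq:eta}
  \eta_k^n=s_k\sqrt h\sum_je_k(jh)\,\xi_h^{n,j},\qquad
  \E\,\eta_k^n\eta_l^n=s_ks_l\,h\sum_je_k(jh)e_l(jh).
\end{equation}
Hence $\E(\eta_k^n)^2\le2s_k^2\le2$. The last sum is a Riemann sum, so
$\E\,\eta_k^n\eta_l^n\to\delta_{kl}$ as $h\to0$.

\begin{lem}\label{lem:apriori}
  For all $k\ge1$ and $t\in[0,T]$,
  \begin{gather}
    \ip{\bar V_k^h}{Y_k^h}_t\le T/\lambda_k+2\eps\norm{Y_k^h}_T^2,\label{eq:mode}\\
    \norm{Y^h}_T+\norm{\bar V^h}_T\le C,\qquad \norm{V^h-\bar V^h}_T\to0,\label{eq:L2}\\
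    \E\sup_{t\le T}|V_k^h(t)|^2\le C.\label{eq:sup}
  \end{gather}
\end{lem}

\begin{proof}
  Fix $k$ and let $\theta=\tau\lambda_ks_k^2$, so that $0\le\theta\le4\eps\le1$.
  Write $v^n,y^n,w^n$ for the values of $V_k^h,Y_k^h,W_k^h$ at $t_n$. They are
  square integrable by induction in \eqref{eq:scheme}, and
  \[
    v^0=0,\qquad v^{n+1}=v^n-\theta y^n+\sqrt\tau\,\eta_k^n .
  \]
  If $\theta=0$, then $s_k=0$ and $V_k^h=0$, so \eqref{eq:mode} is trivial. Let
  $\theta>0$. Since $\eta_k^n$ is centered and independent of $(v^n,y^n)$,
  \[
    \E(v^{n+1})^2-\E(v^n)^2\le-2\theta\,\E v^ny^n+\theta^2\,\E(y^n)^2+2\theta/\lambda_k .
  \]
  Summing over $n$ and multiplying by $\tau/(2\theta)$ gives \eqref{eq:mode} at
  the grid times. Between grid times its left-hand side is affine in $t$.

  Summing \eqref{eq:mode} over $k$ and using \eqref{eq:close} and
  $\sum_k\lambda_k^{-1}=1/6$, we get
  \[
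    \norm{Y^h}_T^2\le\ip{\bar V^h}{Y^h}_T+c\sqrt T\,\norm{Y^h}_T
    \le\tfrac16T+\tfrac12\norm{Y^h}_T^2+c\sqrt T\,\norm{Y^h}_T .
  \]
  This bounds $Y^h$, and then \eqref{eq:close} bounds $\bar V^h$. By
  \eqref{eq:scheme},
  $\norm{V^h-\bar V^h}_T\le4\eps\norm{Y^h}_T+\sqrt{T\tau/h}\to0$. So
  \eqref{eq:L2} holds.

  Finally, $v^{n+1}-w^{n+1}=(1-\theta)(v^n-w^n)+\theta(v^n-y^n-w^n)$ is a convex
  combination, and $|v^n-y^n|\le c$. By induction,
  $|v^n-w^n|\le c+\max_i|w^i|$. Doob's inequality gives $\E\max_i|w^i|^2\le8T$,
  and \eqref{eq:sup} follows.
\end{proof}

\subsection{Coupling of the noise}

We say that the arrays $\xi_h$ are \emph{coupled to} a cylindrical Wiener process
$W$ if all of them are defined on the probability space of $W$ and
\begin{equation}\label{eq:coupled}
  \sup_{t\le T}|W_k^h(t)-W_k(t)|\to0\quad\text{in probability, for every }k .
\end{equation}

\begin{lem}\label{lem:coupling}
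  \begin{enumerate}
  \item[(a)] For any cylindrical Wiener process $W$, the standard Gaussian arrays
    $\xi_h^{n,j}=(\tau h)^{-1/2}\big(W(t_{n+1})-W(t_n)\big)[\Ind{I_j}]$ are
    coupled to $W$.
  \item[(b)] Any arrays as in Assumption \ref{ass} can be coupled to a
    cylindrical Wiener process without changing the law of any $\xi_h$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Here $W_k^h(t_n)=W(t_n)[\Pi_he_k]$. By Doob's inequality,
  \[
    \E\max_n|W_k^h(t_n)-W_k(t_n)|^2\le4T\norm{\Pi_he_k-e_k}_{L^2}^2\to0 .
  \]
  The continuity of $W_k$ now gives \eqref{eq:coupled}.

  (b) We use Donsker's theorem for triangular arrays (\cite{Prokhorov}; see
  \cite[Theorem 7.1.4]{EK} for vectors). Suppose that for each $h$ the vectors
  $\eta^0,\dots,\eta^{N-1}\in\R^K$ are centered, independent and identically
  distributed, that their covariance tends to the identity, and that $|\eta^0|^2$
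  is uniformly integrable in $h$. The theorem states that the polygonal path
  through the points $(t_n,\sqrt\tau\sum_{i<n}\eta^i)$ then converges in law in
  $\cC([0,T];\R^K)$ to a standard Brownian motion.

  For $\eta^n=(\eta_k^n)_{k\le K}$, only the uniform integrability remains to be
  checked. Split each entry $\xi$ into $\xi\Ind{\{|\xi|\le R\}}$ and
  $\xi\Ind{\{|\xi|>R\}}$, and center both parts. The squares of the coefficients
  in \eqref{eq:eta} sum to at most $2$. So $\eta_k^0$ splits into a part with
  fourth moment at most $CR^4$ and a part with second moment at most
  $2\sup_h\E[\xi^2\Ind{\{|\xi|>R\}}]$. The latter tends to zero as $R\to\infty$,
  which proves the uniform integrability.

  As $K$ is arbitrary, $(W_k^h)_{k\ge1}$ converges in law in the Polish space
  $\cC([0,T])^\N$ to a sequence of independent Brownian motions. By Skorokhod's
  representation theorem \cite[Theorem 3.1.8]{EK}, there are copies on one
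  probability space which converge almost surely. The map
  $\xi_h\mapsto(W_k^h)_{k\ge1}$ is linear and injective on a finite-dimensional
  space, so these copies come from copies of the arrays.
\end{proof}

\subsection{Passage to the limit and proof of Theorem \ref{thm:Zhang}}

The next proposition involves no filtration. Lemma \ref{lem:apriori} depends only
on the law of each array, so it holds under any coupling.

\begin{prop}\label{prop:limit}
  Let Assumption \ref{ass} hold and let the arrays be coupled to $W$. Then there
  is a solution pair $(X,Y)$ for $W$ with $X\in L^2(\Omega;\cC([0,T];\Hd))$ such
  that
  \[
    (\bar X^h,Y^h)\tow(X,Y)\ \text{in }\cH^2,\qquad
    \sup_{t\le T}\norm{X^h(t)-X(t)}_{\Hd}\to0\ \text{in probability}.
  \]
\end{prop}

\begin{proof}
  There is at most one solution pair for $W$ by Lemma \ref{lem:unique}. So it
  suffices to show that every subsequence has a further subsequence for which the
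  claim holds. By \eqref{eq:L2}, we may thus assume that $\bar V^h\tow V$ and
  $Y^h\tow Y$ in $\cH$. Set $X=a+V$ and
  \[
    U_k^h(t)=\int_0^t(Y_k^h-Y_k)\,\dd s,\qquad
    D^h(t)=\ip{\bar V^h-V}{Y^h-Y}_t .
  \]
  Below, $o(1)$ refers to $h\to0$ with $t$, $k$ and $K$ fixed.

  \emph{Step 1: The linear equation.} We have
  $\E W_k^h(t)^2\le t\,\E(\eta_k^0)^2$, so
  $\limsup_h\norm{W_k^h}_T\le\norm{W_k}_T$. Together with the convergence in
  measure given by \eqref{eq:coupled}, this implies $\norm{W_k^h-W_k}_T\to0$.
  Since $s_k\to1$, equation \eqref{eq:coeff} becomes
  \[
    V_k^h=W_k-\lambda_k\int_0^\cdot Y_k^h\,\dd s+\rho_k^h,
  \]
  where $\rho_k^h\to0$ both in $\norm{\cdot}_T$ and uniformly in probability.
  Taking weak limits and using \eqref{eq:L2}, we get
  $V_k=W_k-\lambda_k\int_0^\cdot Y_k\,\dd s$, which is \eqref{eq:sol}. We use this
  continuous version of $V_k$ from now on. Subtracting the two equations gives
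  \begin{equation}\label{eq:diff}
    V_k^h-V_k=-\lambda_kU_k^h+\rho_k^h .
  \end{equation}

  \emph{Step 2: An upper bound for $D^h$.} Fix $t\in[0,T]$ and $K\in\N$. For
  $k\le K$, we use \eqref{eq:diff}, \eqref{eq:L2} and the chain rule to obtain
  \[
    \ip{\bar V_k^h-V_k}{Y_k^h-Y_k}_t=-\lambda_k\ip{U_k^h}{\partial_tU_k^h}_t+o(1)
    =-\frac{\lambda_k}{2}\,\E\,U_k^h(t)^2+o(1).
  \]
  The projection onto the modes $k>K$ preserves weak convergence. Hence
  \[
    \sum_{k>K}\ip{\bar V_k^h-V_k}{Y_k^h-Y_k}_t
    =\sum_{k>K}\ip{\bar V_k^h}{Y_k^h}_t-\sum_{k>K}\ip{V_k}{Y_k}_t+o(1).
  \]
  We apply \eqref{eq:mode} to the first sum on the right and note that
  $\eps\norm{Y^h}_T^2\to0$. Altogether,
  \begin{equation}\label{eq:upper}
    D^h(t)+\sum_{k\le K}\frac{\lambda_k}{2}\,\E\,U_k^h(t)^2\le r_K+o(1),
    \qquad r_K=\sum_{k>K}\Big(\frac{T}{\lambda_k}+\norm{V_k}_T\norm{Y_k}_T\Big).
  \end{equation}
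  Since $V,Y\in\cH$, we have $r_K\to0$ as $K\to\infty$.

  \emph{Step 3: Monotonicity.} Let $J=(\mathrm{id}+\phi)^{-1}$. This is the odd
  function which equals $r$ on $[0,1]$, $1$ on $[1,2]$ and $r/2$ on $[2,\infty)$.
  Set $P=J(X+Y)$ and $Q=X+Y-P$. Then $P,Q\in\cH$, $Q\in\phi(P)$ and
  $Y-Q=-(X-P)$. Since $Y^h\in\phi(\bar X^h)$, monotonicity and weak convergence
  give
  \[
    0\le\ip{\bar X^h-P}{Y^h-Q}_t=D^h(t)-\norm{X-P}_t^2+o(1).
  \]
  Combining this with \eqref{eq:upper}, we find
  \[
    \norm{X-P}_t^2+\limsup_{h\to0}\sum_{k\le K}\frac{\lambda_k}{2}\,\E\,U_k^h(t)^2\le r_K .
  \]
  The left-hand side is nonnegative and nondecreasing in $K$, so it is zero.
  Taking $t=T$ shows that $X=P$, and hence $Y=Q\in\phi(X)$. Thus $(X,Y)$ is a
  solution pair. Moreover, $\E\,U_k^h(t)^2\to0$ for all $k$ and $t$.

  \emph{Step 4: Uniform convergence.} Since $\E\,U_k^h(t)^2\le C$, dominated
  convergence gives $\norm{U_k^h}_T\to0$. Therefore
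  \[
    \E\sup_{t\le T}U_k^h(t)^2\le2\norm{U_k^h}_T\norm{Y_k^h-Y_k}_T\to0 .
  \]
  By \eqref{eq:diff}, $V_k^h\to V_k$ uniformly in probability for each $k$. By
  Fatou's lemma, $V_k$ also satisfies \eqref{eq:sup}, so that
  \[
    \E\sum_{k>K}\lambda_k^{-1}\sup_{t\le T}\big(V_k^h(t)^2+V_k(t)^2\big)\le C/K .
  \]
  Hence $\sum_kV_ke_k$ converges in $L^2(\Omega;\cC([0,T];\Hd))$, and $V^h\to V$
  in $\cC([0,T];\Hd)$ in probability. Adding $a^h\to a$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Zhang}]
  (i) Apply Proposition \ref{prop:limit} to the Gaussian arrays of Lemma
  \ref{lem:coupling}(a). For these arrays, $\bar X^h$ and $Y^h$ are progressively
  measurable. Such processes form a closed, hence weakly closed, subspace of
  $\cH$. So $(X,W)$ is a weak solution, and $X$ is unique by Lemma
  \ref{lem:unique}.

  Every weak solution $(X,W)$ is therefore the limit in probability in
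  $\cC([0,T];\Hd)^2$ of the pairs $(X^h,W)$ built from these Gaussian arrays. The
  laws of these pairs do not depend on the probability space, so neither does the
  law of $(X,W)$. This also determines the law on
  $L^2([0,T];L^2)\times\cC([0,T];\Hd)$, because the maps
  $x\mapsto\int_0^tx_k\,\dd s$ generate the Borel $\sigma$-algebra of
  $L^2([0,T];L^2)$.

  (ii) By Lemma \ref{lem:coupling}(b), we may assume that the given arrays are
  coupled to some $W$. By Proposition \ref{prop:limit}, $X^h\to X$ in
  $\cC([0,T];\Hd)$ in probability, where $(X,Y)$ is a solution pair for $W$. By
  Lemma \ref{lem:unique}, $(X,W)$ is the weak solution which (i) provides for the
  augmented filtration of $W$.

  Let $F$ be a bounded function on $\cC([0,T];\Hd)\cap L^2([0,T];L^2)$ which is
  continuous for the topology generated by the two topologies in (ii). Let $B_R$
  be the closed subset of $\cC([0,T];\Hd)$ on which the $L^2([0,T];L^2)$ norm is
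  at most $R$. A sequence in $B_R$ which converges in $\cC([0,T];\Hd)$ also
  converges weakly in $L^2([0,T];L^2)$. So $F$ is continuous on $B_R$ for the norm
  of $\cC([0,T];\Hd)$, and $F(X^h)-F(X)\to0$ in probability on the event
  $\{X^h,X\in B_R\}$. By \eqref{eq:L2}, the complement of this event has
  probability at most $C/R^2$. Letting $h\to0$ and then $R\to\infty$ gives
  $\E F(X^h)\to\E F(X)$.
\end{proof}

\section{Scaling limit of the deterministic BTW model}\label{sec:BTW}

The BTW model without forcing is the piecewise affine function $u^h$ with
\begin{equation}\label{eq:BTW}
  \partial_tu^h=\Delta_hy^h,\qquad y^h=\tilde\phi_1(\bar u^h),\qquad u^h(0)=u_0^h\in S_h .
\end{equation}
Let $\psi(r)=(|r|-1)_+$, so that $\phi_1=\partial\psi$. If $v\in\Hd$ is a finite
signed measure with Lebesgue decomposition $v^a\,\dd x+v^s$, its energy is the
total mass of the measure $\psi(v)$, that is,
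\[
  \varphi(v)=\int_0^1\psi(v^a)\,\dd x+|v^s|((0,1)).
\]
For all other $v\in\Hd$ we set $\varphi(v)=\infty$. Since $ry\le\psi(r)+|y|$
whenever $|y|\le1$, the pairing of $\Hd$ and $H_0^1$ satisfies
\begin{equation}\label{eq:Young}
  \ip{v}{y}\le\varphi(v)+\norm{y}_{L^1}\qquad\text{for }v\in\Hd,\ y\in H_0^1,\ |y|\le1 .
\end{equation}

\begin{Def}[EVI solution]
  A function $u\in\cC([0,T];\Hd)$ with $\varphi(u)\in L^1([0,T])$ is an EVI
  (evolution variational inequality) solution of $\partial_tu\in\Delta\phi_1(u)$,
  $u(0)=u_0$, if
  \begin{equation}\label{eq:EVI}
    \norm{u(t)-z(t)}_{\Hd}^2\le\norm{u_0-z(0)}_{\Hd}^2
    +2\int_0^t\big[\varphi(z)-\varphi(u)-(\partial_tz,u-z)_{\Hd}\big]\,\dd s
  \end{equation}
  for almost all $t$, whenever $z\in L^2([0,T];L^2)\cap\cC([0,T];\Hd)$ and
  $\partial_tz\in L^2([0,T];\Hd)$.
\end{Def}

For $u_0\in L^2$ there is exactly one EVI solution. As in \cite{BGN}, we take
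this fact from \cite{Neuss}. It concerns the limit equation only.

\begin{thm}\label{thm:BTW}
  Let $u$ be the EVI solution with initial state $u_0\in L^2$. Then, for all $h$
  and $\tau$,
  \[
    \sup_{t\le T}\norm{u(t)-u^h(t)}_{\Hd}^2\le\norm{u_0-u_0^h}_{\Hd}^2
    +\frac{h^2}{6}\norm{u_0^h}_{L^2}^2+16\,T\frac{\tau}{h^2}.
  \]
  If \textup{(CFL)} holds and $u_0^h\to u_0$ in $L^2$, then $u^h\to u$ in
  $\cC([0,T];\Hd)$, and in particular weakly* in $L^\infty([0,T];\Hd)$.
\end{thm}

\subsection{The discrete Laplacian as a smoothed Laplacian}

\begin{lem}\label{lem:hat}
  Let $\kappa(x)=h^{-2}(h-|x|)_+$, let $y\in S_h$ with $|y|\le1$, and set
  $\hat y=\kappa*y$. Then $\hat y\in H_0^1$ and
  \[
    \Delta\hat y=\Delta_hy,\qquad|\hat y|\le1,\qquad
    \norm{\hat y}_{L^1}\le\norm{y}_{L^1},\qquad
    \Pi_h\hat y=y+\frac{h^2}{6}\Delta_hy .
  \]
\end{lem}

\begin{proof}
  The function $\hat y$ is Lipschitz, odd and $2$-periodic, so it lies in
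  $H_0^1$. The first identity holds because
  $\kappa''=h^{-2}(\delta_{-h}-2\delta_0+\delta_h)$. The two bounds hold because
  $\kappa$ is a probability density. Finally, the mean of $\kappa*\Ind{I_i}$ over
  $I_j$ is $h\,(\kappa*\kappa)((j-i)h)$. This equals $2/3$ if $i=j$, $1/6$ if
  $|i-j|=1$, and $0$ otherwise.
\end{proof}

\subsection{The error estimate and proof of Theorem \ref{thm:BTW}}

\begin{proof}[Proof of Theorem \ref{thm:BTW}]
  We take $z=u^h$ in \eqref{eq:EVI}. By Lemma \ref{lem:hat},
  $\partial_tu^h=\Delta\hat y^h$. Using \eqref{eq:Young}, the lemma and
  $u^h\in S_h$, we see that the integrand in \eqref{eq:EVI} is
  \begin{align*}
    &\varphi(u^h)-\varphi(u)+\ip{u-u^h}{\hat y^h}
    \le\varphi(u^h)+\norm{y^h}_{L^1}-(u^h,\Pi_h\hat y^h)_{L^2}\\
    &\qquad=\int_0^1\big[\psi(u^h)+|y^h|-u^hy^h\big]\,\dd x
    -\frac{h^2}{12}\,\frac{\dd}{\dd t}\norm{u^h}_{L^2}^2 .
  \end{align*}
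  The function $r\mapsto\psi(r)+|y^h|-ry^h$ is $2$-Lipschitz, and it vanishes at
  $r=\bar u^h$ by \eqref{eq:phi}. By \eqref{eq:BTW},
  $|u^h-\bar u^h|\le4\tau/h^2$. So the last integral is at most $8\tau/h^2$.
  Integrating in time gives the claimed bound for almost all $t$, and by
  continuity for all $t$.
\end{proof}

\appendix

\section{Uniqueness of solution pairs}

\begin{lem}\label{lem:unique}
  For a given $W$ there is at most one solution pair.
\end{lem}

\begin{proof}
  Let $(X,Y)$ and $(X',Y')$ be solution pairs, and set
  $U_k(t)=\int_0^t(Y_k-Y_k')\,\dd s$. By \eqref{eq:sol},
  $X_k-X_k'=-\lambda_kU_k$. Monotonicity of $\phi_2$ and the chain rule give
  \[
    0\le\ip{X-X'}{Y-Y'}_t=-\sum_k\frac{\lambda_k}{2}\,\E\,U_k(t)^2
  \]
  for every $t$. So all $U_k$ vanish, and therefore $X=X'$ and $Y=Y'$.
\end{proof}

\end{document}
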